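\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tg}{\tilde{\Gamma}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\perf}{\textnormal{\textbf{perf}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Real}{Re}

\title{Auslander algebras of type A as Fukaya--Seidel categories:\\ a proof by one chord diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

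\begin{document}
\maketitle

ABSTRACT. We give a short proof of Di Dedda's theorem that the Fukaya--Seidel category of $x^n+y^n$ on $\Sym^2(\C)$ is the perfect derived category of an Auslander algebra of type $\A$. For a suitable Morsification, the Milnor fibre cuts open to a polygon in which each vanishing cycle is a single chord, and the Auslander algebra can be read off from the crossings. A reflection argument then gives the presentation by the alternating quiver.

\tableofcontents

\section{Introduction}
\subsection{Main results}
Fix a field $\kk$ and an integer $n\geq 3$, and put $m=n-1$. We study the Fukaya--Seidel category $\F(f_n)$ of the isolated singularity
\[
f_n:\Sym^2(\C)\to\C,\qquad \{x,y\}\mapsto x^n+y^n,
\]
where $\Sym^2(\C)\cong\C^2$ has coordinates $u=x+y$ and $v=xy$.

To each orientation $Q$ of the Dynkin diagram $A_m$ we attach an algebra $B_Q$, spanned by the pairs of disjoint paths in $Q$ (Section~\ref{sec:algebras}). The linear orientation gives $\Gamma_n$, the Auslander algebra of the linearly oriented $A_{n-2}$-quiver. The alternating orientation gives the algebra called $\tg_n$ in \cite{DD1}. We prove the following two statements.

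\begin{theorem}[Theorem~\ref{thm:geometry}]\label{thm1}
There is a quasi-equivalence of triangulated $A_\infty$-categories $\F(f_n)\simeq\perf(\Gamma_n)$.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:algebra}]\label{thm2}
Up to quasi-equivalence, $\perf(B_Q)$ is independent of $Q$.
\end{theorem}

Let $\Lambda_n$ be a set of $n$ points on the boundary of the disk $\D$, and let $\W(\Sym^2(\D),\Lambda_n^{(2)})$ be Auroux's partially wrapped Fukaya category \cite{Aur}, with stops $\bigcup_{q\in\Lambda_n}\{q\}\times\D$. Dyckerhoff, Jasso and Lekili \cite[Theorem~1]{DJL} proved that it is quasi-equivalent to $\perf(\Gamma_n)$. We thus recover the main results of Di Dedda \cite[Theorems~1.1, 1.2 and Corollary~1.3]{DD1}.

\begin{corollary}\label{cor:main}
There are quasi-equivalences of triangulated $A_\infty$-categories
\[
\F(f_n)\simeq\perf(\tg_n)\simeq\perf(\Gamma_n)\simeq\W(\Sym^2(\D),\Lambda_n^{(2)}).
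\]
\end{corollary}

The theorem of \cite{DJL}, which is also an input to \cite{DD1}, is used only for the last of these equivalences.

The proof in \cite{DD1} first obtains $\tg_n$ from the theory of divides of A'Campo and Gusein-Zade. It reaches $\Gamma_n$ through the partially wrapped category, and alternatively through a tilting complex that is checked case by case. An inductive sequence of Hurwitz moves, depending on the parity of $n$, finally produces vanishing cycles for $\Gamma_n$. The sequel \cite{DD2} treats all symmetric powers by taking a quotient of a Brieskorn--Pham singularity. It too starts from the alternating algebra and passes through the partially wrapped category.

We write down the vanishing cycles for $\Gamma_n$ at the outset, by one formula. This removes the divides, the Hurwitz moves and the distinction by parity, and Theorem~\ref{thm1} needs no wrapped Floer theory. The tilting computation is replaced by a single mapping cone.

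Several ingredients have earlier sources. The picture of the fibre as a disk with handles, together with its crossings and triangles, is the outcome of the Hurwitz moves in \cite[Sections~1.1, 3.2.3 and 3.3]{DD1}; our contribution is its direct derivation. Degrees and signs are normalised square by square, as in that paper. Morsifications of the form $p(x)+p(y)$ appear in \cite[Section~1.1]{DJL}, where the equivalence with the partially wrapped category is anticipated. Our formula for the vanishing cycles is the join construction of Sebastiani--Thom \cite{ST} and Gabrielov \cite{Gab}; see also \cite{FU}. Pairs of disjoint paths are akin to crossingless strands diagrams \cite{LOT}. The cone in Section~\ref{sec:3} is a reflection in the sense of Bernstein--Gelfand--Ponomarev \cite{BGP}, in the generalised form due to Ladkani \cite{Lad} and Dyckerhoff--Jasso--Walde \cite{DJW}. We prove the case we need.

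\subsection{Background}
\subsubsection{Fukaya--Seidel categories}\label{sec:FS}
We use Seidel's definition, with the same conventions as \cite{DD1}. Choose a Morsification with distinct critical values, a regular value, and a distinguished collection of vanishing paths, ordered clockwise at the regular value. The vanishing cycles $V_1,\dots,V_\mu$ are exact Lagrangian circles in the Milnor fibre, which we may replace by its Liouville completion. They inherit gradings and spin structures from the thimbles. Their \emph{directed category} has
\[
\hom(V_a,V_b)=CF^*(V_a,V_b)\ \ (a<b),\qquad \hom(V_a,V_a)=\kk\cdot\mathrm{id},\qquad \hom(V_a,V_b)=0\ \ (a>b),
\]
and $\F(f_n)$ is the category of twisted complexes over it. Up to quasi-equivalence, $\F(f_n)$ is independent of these choices, and is unchanged if the cycles are moved by Hamiltonian isotopies or their gradings are shifted \cite[Chapter~3]{Sei}, \cite[Section~2]{Kea}.

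We need two standard facts about curves on an oriented surface.
\begin{enumerate}
\item[(S1)] For cycles in general position, $CF^*(V_a,V_b)$ has a homogeneous basis indexed by $V_a\cap V_b$. For $a<b<c$, the product $\mu^2$ is a signed count of immersed triangles with convex corners whose sides lie, in counter-clockwise order, on $V_a,V_b,V_c$ \cite[Section~13b]{Sei}.
\item[(S2)] Freely homotopic simple closed curves that are not null-homotopic are isotopic \cite[Theorem~2.1]{Eps}.
\end{enumerate}

\subsubsection{Auslander algebras}\label{sec:algebras}
We regard the algebra of a quiver with relations as a $\kk$-linear category $B$ whose objects are the vertices. Then $\perf(B)$ is the dg category of bounded complexes of finite direct sums of objects of $B$, or equivalently of twisted complexes over $B$.

Let $Q$ be an orientation of the line with vertices $1,\dots,m$. The objects of $B_Q$ are the two-element sets of vertices. The morphisms from $I$ to $K$ have as a basis the unordered pairs $\{\gamma,\delta\}$ of vertex-disjoint directed paths, possibly of length zero, that start at the points of $I$ and end at the points of $K$. Composition is concatenation, and is zero if the concatenated paths meet. It is associative, because paths that meet still do so when extended.

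For the linear orientation $1\to 2\to\dots\to m$ we write $\Gamma_n=B_Q$. Given $I=\{i<j\}$ and $K=\{k<l\}$, write
\begin{equation}\label{eq:interlace}
I\rightsquigarrow K\quad\text{if}\quad i\leq k<j\leq l.
\end{equation}
Then $\Gamma_n(I,K)$ is one-dimensional if $I\rightsquigarrow K$, and zero otherwise. Two basis elements compose to the basis element whenever the space containing their composite is non-zero. This is the usual description of the Auslander algebra of the linear $A_{n-2}$-quiver, with $\{i<j\}$ corresponding to the interval module $[i,j-1]$. It is the algebra $A_{n-1,2}$ of \cite{DJL}.

For the alternating orientation, with arrows from odd to even vertices, all paths have length at most one. A basis element of $B_Q$ therefore moves none, one or both of the points of $I$, and in the last case the two moves can be made in either order. So $B_Q$ is given by the quiver with vertices $(i,j)$, $1\leq i<j\leq m$, and arrows changing an odd entry by $\pm1$, modulo commutativity of the squares. This is the definition of $\tg_n$ in \cite{DD1}.

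\subsection{Structure of the paper}
Section~\ref{sec:2} proves Theorem~\ref{thm1}. Section~\ref{sec:3} proves Theorem~\ref{thm2} by a purely algebraic argument and deduces Corollary~\ref{cor:main}.

\section{The Fukaya--Seidel category $\F(f_n)$}\label{sec:2}

\subsection{A Morsification of $f_n$}
Put $a_k=2^k\sqrt{-1}$ for $1\leq k\leq m$. Take $n$ copies of $\C$, called \emph{sheets} and numbered $0,\dots,m$. For each $k\geq1$, slit the sheets $0$ and $k$ along the ray $a_k+\R_{\leq0}$ and reglue them crosswise. The result is a branched cover of $\C$.

A large counter-clockwise circle, starting on the positive real axis, crosses the rays in the order $m,\dots,1$. Its monodromy is therefore the $n$-cycle
\begin{equation}\label{eq:monodromy}
\alpha\mapsto\alpha-1 \pmod n.
\end{equation}
Hence one point compactifies the cover, and the compactification has genus zero by the Riemann--Hurwitz formula. So the cover is a polynomial $p:\C\to\C$ of degree $n$, which we may take to be monic. It has simple critical points $c_1,\dots,c_m$, with $p(c_k)=a_k$. On the half-plane $\Real z\geq0$, the sheets give continuous inverse branches $\xi_0,\dots,\xi_m$ of $p$, and
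\begin{equation}\label{eq:branches}
\xi_0(a_k)=\xi_k(a_k)=c_k.
\end{equation}
Define
\[
F:\Sym^2(\C)\to\C,\qquad \{x,y\}\mapsto p(x)+p(y).
\]

\begin{lemma}\label{lem:critical}
The critical points of $F$ are the pairs $\{c_i,c_j\}$ with $i<j$. They are non-degenerate, and their values $a_i+a_j$ are distinct.
\end{lemma}

\begin{proof}
Off the diagonal, $x$ and $y$ are local coordinates, and we find exactly these non-degenerate critical points. Near the diagonal, write $x=z+h$ and $y=z-h$. Then $z$ and $w=h^2$ are coordinates, and $F=2p(z)+p''(z)w+O(w^2)$. Since $p'$ and $p''$ have no common zero, there is no critical point with $w=0$. Finally, the numbers $2^i+2^j$ are distinct.
\end{proof}

Give $u$ and $v$ the weights $1$ and $2$. Then $f_n$ is homogeneous of weight $n$, and $F-f_n$ has lower weight. Thus $\epsilon^nF(u/\epsilon,v/\epsilon^2)$ is a Morsification of $f_n$, which differs from $F$ only by rescaling. Undoing the rescaling turns a fixed Milnor ball into ellipsoids that exhaust $\C^2$ as $\epsilon\to0$, and whose boundaries are eventually transverse to all fibres over any given disk. We may therefore find the vanishing cycles using $F$, and identify
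\[
\Sigma=F^{-1}(2),
\]
as an oriented surface, with the completed Milnor fibre.

The critical values lie on the imaginary axis, so the straight segments from $2$ to the points $a_i+a_j$ form a distinguished collection of vanishing paths. Their clockwise order is that of increasing $2^i+2^j$. Let $V_{ij}\subset\Sigma$ be the corresponding vanishing cycles.

\begin{lemma}\label{lem:loop}
Put $\lambda=2-a_i-a_j$. Then $V_{ij}$ is freely homotopic to the loop
\begin{equation}\label{eq:loop}
\phi\longmapsto\bigl\{\xi_\alpha(a_i+\lambda\cos^2\phi),\ \xi_\beta(a_j+\lambda\sin^2\phi)\bigr\},\qquad \phi\in\R/2\pi\mathbb{Z},
\end{equation}
where $\alpha=0$ if $\cos\phi\geq0$ and $\alpha=i$ otherwise, while $\beta=0$ if $\sin\phi\geq0$ and $\beta=j$ otherwise.
\end{lemma}

\begin{proof}
Replace $\lambda$ by $t\lambda$, for $0<t\leq1$. Since $\Real\lambda>0$, the formula still makes sense, and it is continuous by \eqref{eq:branches}. It defines a family of loops in the fibres over the points $a_i+a_j+t\lambda$ of the vanishing path. Choose coordinates $z$ near $c_i$ and $w$ near $c_j$ in which $p=a_i+z^2$ and $p=a_j+w^2$. For small $t$ the loop is $(z,w)=\sqrt{t\lambda}\,(\pm\cos\phi,\pm\sin\phi)$, which is the standard vanishing circle of $z^2+w^2$. The claim follows because $F$ is a locally trivial fibration along the rest of the path.
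\end{proof}

\subsection{The Milnor fibre}
By a \emph{polygon} we mean a closed disk with finitely many boundary points removed. Its \emph{sides} are the components of the remaining boundary.

\begin{proposition}\label{prop:fibre}
Let $\Pi$ be a polygon whose sides are labelled by the ordered pairs $(i,j)$ of distinct elements of $\{1,\dots,m\}$, clockwise in lexicographic order. Then $\Sigma$ is obtained from $\Pi$ by gluing each side $(i,j)$ to the side $(j,i)$. The cycle $V_{ij}$ is isotopic to the closed curve $C_{ij}$ formed by a chord joining these two sides.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (2);
\foreach \k/\i/\j in {0/1/2,1/1/3,2/1/4,3/2/1,4/2/3,5/2/4,6/3/1,7/3/2,8/3/4,9/4/1,10/4/2,11/4/3}{
  \node at ({90-30*\k}:2.5) {\small $(\i,\j)$};
  \draw[fill=white] ({105-30*\k}:2) circle (1.6pt);
}
\foreach \a/\b in {0/3,1/6,2/9,4/7,5/10,8/11}
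  \draw[blue,thick] ({90-30*\a}:2)--({90-30*\b}:2);
\end{tikzpicture}
\caption{The polygon $\Pi$ and the vanishing cycles for $n=5$.}
\end{figure}

\begin{proof}
Let $X=\{x\in\C:\Real p(x)\leq1\}$. Its complement consists of the $n$ half-planes $\xi_\alpha(\{\Real z>1\})$. So $X$ is a polygon with sides $\ell_\alpha=\xi_\alpha(1+\sqrt{-1}\,\R)$, and by \eqref{eq:monodromy} their clockwise order is $\ell_0,\dots,\ell_m$.

For $\{x,y\}\in\Sigma$ we have $\Real p(x)+\Real p(y)=2$, so one of the two points lies in $X$. Hence $\Sigma$ is covered by the images $X_0,\dots,X_m$ of the orientation-preserving maps
\[
X\to\Sigma,\qquad x\mapsto\{x,\ \xi_\beta(2-p(x))\}\qquad(\beta=0,\dots,m).
\]
A pair has a second description of this form only if both real parts equal $1$. The resulting identification matches $\xi_\alpha(1+h\sqrt{-1})$ in copy $\beta$ of $X$ with $\xi_\beta(1-h\sqrt{-1})$ in copy $\alpha$. For $\alpha=\beta$, this folds the side $\ell_\beta$ in half, which closes it up. For $\alpha\neq\beta$, it glues two sides to a line $e_{\alpha\beta}=X_\alpha\cap X_\beta$. Thus each $X_\beta$ is a polygon with sides $e_{\alpha\beta}$, $\alpha\neq\beta$, arranged clockwise by increasing $\alpha$.

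Cut $\Sigma$ along the lines $e_{ij}$ with $i,j\geq1$. What remains is $X_0$ with each of $X_1,\dots,X_m$ attached along one side, and this is a polygon $\Pi$. Label the side $e_{ij}$ of $X_i$ by $(i,j)$. Going clockwise round $\Pi$, we visit $X_1,\dots,X_m$ in turn, and in each $X_i$ we meet the sides $(i,j)$ by increasing $j$. This is the lexicographic order.

On the loop \eqref{eq:loop}, the values of $\Real p$ at the two points are $2\cos^2\phi$ and $2\sin^2\phi$. The pair lies in $X_\beta$, where $\beta$ is the sheet of the point with the larger value. So on the four intervals of length $\pi/2$ centred at $0,\pi/2,\pi,3\pi/2$, the loop lies in
\[
X_0,\quad X_0,\quad X_i,\quad X_j
\]
respectively. It meets the cuts exactly once, crossing $e_{ij}$ at $\phi=5\pi/4$. Since $\Pi$ and its sides are contractible, the loop is homotopic to $C_{ij}$. This curve crosses $e_{ij}$ once and so is not null-homotopic. Now apply Lemma~\ref{lem:loop} and (S2).
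\end{proof}

We draw $\Pi$ as a round disk and the chords as straight segments, no three concurrent. Intersecting with the lines $e_{ij}$ shows that the classes $[C_{ij}]$ are linearly independent in $H_1(\Sigma)$. The same lines allow us to make the curves exact without changing the picture.

\begin{lemma}\label{lem:exact}
There is a diffeomorphism of $\Sigma$, isotopic to the identity, that takes every $C_{ij}$ to a curve Hamiltonian isotopic to $V_{ij}$.
\end{lemma}

\begin{proof}
Let $\theta$ be the Liouville form. After an isotopy, the lines $e_{ij}$ are radial on the cylindrical ends. Choose disjoint thin strips $U_{ij}$ around them, with $U_{ij}$ missing every curve $C_{kl}$ other than $C_{ij}$.

Fix $i<j$. Take a closed one-form $\sigma$ supported in $U_{ij}$, Poincar\'e dual to $e_{ij}$, and pulled back from the circle factor on each end. Its symplectically dual vector field has a complete flow $\psi^t$ supported in $U_{ij}$. For any curve $L$ isotopic to $C_{ij}$, Cartan's formula gives
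\[
\frac{d}{dt}\int_{\psi^t(L)}\theta=\int_L\sigma=\pm1.
\]
So there is a unique $t(L)$, depending smoothly on $L$, for which $\psi^{t(L)}(L)$ is exact. Apply this correction along an isotopy from $V_{ij}$ to $C_{ij}$. We obtain an isotopy through exact curves, hence a Hamiltonian one, from $V_{ij}$ to $\psi^{t(C_{ij})}(C_{ij})$. The maps $\psi^{t(C_{ij})}$ for the various $i<j$ have disjoint supports, and their composite is the required diffeomorphism.
\end{proof}

\subsection{Morphism spaces and $A_\infty$-products}
By Lemma~\ref{lem:exact} and (S1), we can compute the directed category from the curves $C_I$, where $I=\{i<j\}$. Recall the relation $\rightsquigarrow$ from \eqref{eq:interlace}.

\begin{proposition}\label{prop:products}
The space $\hom(C_I,C_K)$ is one-dimensional if $I\rightsquigarrow K$, and zero otherwise. If $I\rightsquigarrow J$, $J\rightsquigarrow K$ and $I\rightsquigarrow K$, then
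\[
\mu^2:\hom(C_J,C_K)\otimes\hom(C_I,C_J)\to\hom(C_I,C_K)
\]
is non-zero.
\end{proposition}

\begin{proof}
Let $i<j$ and $k<l$, with $(i,j)<(k,l)$ lexicographically. The chords $C_{ij}$ and $C_{kl}$ cross, necessarily once, exactly when their endpoints alternate:
\[
(i,j)<(k,l)<(j,i)<(l,k).
\]
Given the first inequality, the second is equivalent to $k<j$ and the third to $j\leq l$. So the chords cross exactly when $i\leq k<j\leq l$. In that case $2^i+2^j<2^k+2^l$, so $C_{ij}$ comes first in the directed category. This proves the first claim.

For the second, we may assume that $I,J,K$ are distinct, since otherwise one factor is spanned by an identity. The three chords cross pairwise and bound a Euclidean triangle $\Delta\subset\Pi$. Their six endpoints occur clockwise in the order $I,J,K,I,J,K$, so their slopes are in clockwise cyclic order. The sides of $\Delta$ therefore lie on $C_I,C_J,C_K$ in counter-clockwise order. (It suffices to check this for an equilateral triangle, as the assertion is invariant under orientation-preserving affine maps.) So $\Delta$ contributes $\pm1$ to $\mu^2$.

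Let $\Delta'$ be any contributing triangle. It has the same corners, so the one-cycle $\partial\Delta'-\partial\Delta$ is an integer combination of $C_I,C_J,C_K$. This cycle is null-homologous, and the three classes are independent, so it is zero. As $H_2(\Sigma)=0$, we get $\Delta'=\Delta$ as two-chains. Being an orientation-preserving immersion, $\Delta'$ is then a parametrisation of $\Delta$. Thus there is exactly one contribution.
\end{proof}

\begin{theorem}\label{thm:geometry}
After shifting gradings, the directed category of the curves $C_I$ is isomorphic to $\Gamma_n$, placed in degree zero. Consequently $\F(f_n)\simeq\perf(\Gamma_n)$.
\end{theorem}

\begin{proof}
Every morphism space has dimension at most one, so $\mu^1=0$. Choose generators
\[
h_{ij}:C_{ij}\to C_{i+1,j}\quad(i+1<j),\qquad v_{ij}:C_{ij}\to C_{i,j+1}\quad(j<m).
\]
The arrows $h_{ij}$ and $v_{1j}$ form a spanning tree on the objects, so we can shift gradings to put them all in degree zero. For $i+1<j<m$, Proposition~\ref{prop:products} shows that
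\[
v_{i+1,j}\,h_{ij}\qquad\text{and}\qquad h_{i,j+1}\,v_{ij}
\]
are non-zero elements of the same one-dimensional space. By induction on $i$, each $v_{i+1,j}$ therefore has degree zero and can be rescaled to make these two elements equal.

Now let $I=\{i<j\}\rightsquigarrow K=\{k<l\}$. Every lattice point $J$ of the rectangle $[i,k]\times[j,l]$ is an object, and satisfies $I\rightsquigarrow J$. Since the squares commute, all paths of arrows from $I$ to $K$ have the same composite $y_{IK}$. It has degree zero, and is non-zero by repeated use of Proposition~\ref{prop:products}. For $I\rightsquigarrow J\rightsquigarrow K$, the product $y_{JK}\,y_{IJ}$ equals $y_{IK}$ if $I\rightsquigarrow K$, and otherwise lies in a zero space. This is the multiplication of $\Gamma_n$. Finally, $\mu^d$ has degree $2-d$, so it vanishes for $d>2$.
\end{proof}

\section{The derived equivalence $\perf(\Gamma_n)\simeq\perf(\tg_n)$}\label{sec:3}

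\subsection{Reflection at a source}
Let $s$ be a source of $Q$, and let $Q'$ be obtained by reversing the arrows at $s$. Let $\cP$ be the $\kk$-linear path category of the quiver $Q\setminus\{s\}$. A path between two vertices other than $s$ never visits $s$, in either orientation. So the objects that do not contain $s$ span the same full subcategory $\cR$ of $B_Q$ and of $B_{Q'}$.

Write $1_r$ for the path of length zero at $r$. Define a functor $N$ from $\cP$ to direct sums of objects of $\cR$ by
\[
N(j)=\bigoplus_{s\to r}\{r,j\},\qquad N(\delta)=\bigoplus_{s\to r}\{1_r,\delta\}.
\]
The sums run over the arrows of $Q$ leaving $s$. Here $\{j,j\}$ means the zero object, and a pair of paths that meet means the zero morphism.

\begin{lemma}\label{lem:gluing}
For $j,l\neq s$ and $R\in\cR$ there are identifications, compatible with composition,
\begin{align*}
B_Q(\{s,j\},\{s,l\})&=\cP(j,l), & B_{Q'}(\{s,j\},\{s,l\})&=\cP(j,l),\\
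B_Q(R,\{s,j\})&=0, & B_{Q'}(\{s,j\},R)&=0,\\
B_Q(\{s,j\},R)&=\cR(N(j),R), & B_{Q'}(R,\{s,j\})&=\cR(R,N(j)).
\end{align*}
\end{lemma}

\begin{proof}
The only path of $Q$ that ends at $s$ is $1_s$, which gives the first two identities on the left. In a pair of disjoint paths from $\{s,j\}$ to $R$, the path from $s$ begins with some arrow $s\to r$. Deleting that arrow gives a pair of disjoint paths from $\{r,j\}$ to $R$. Every such pair arises exactly once, because it avoids $s$. Deleting the arrow commutes with extending either path at its end, and with extending the path from $j$ at its start. This gives the third identity and the compatibility. The right column follows by reversing all paths.
\end{proof}

Let $\eta_j:\{s,j\}\to N(j)$ be the morphism in $B_Q$ with components $\{s\to r,\,1_j\}$. It is natural in $j\in\cP$, and composition with it is the last identification in the left column. Hence
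\[
T_j=\Cone\bigl(\{s,j\}\xrightarrow{\ \eta_j\ }N(j)\bigr)
\]
defines a functor $T$ from $\cP$ to two-term complexes over $B_Q$.

\begin{proposition}\label{prop:reflection}
There is a quasi-equivalence $\perf(B_{Q'})\to\perf(B_Q)$ that fixes $\cR$ and sends $\{s,j\}$ to $T_j$.
\end{proposition}

\begin{proof}
Define a dg functor $B_{Q'}\to\perf(B_Q)$ as the identity on $\cR$ and as $T$ on the objects $\{s,j\}$. Send a morphism $R\to\{s,j\}$ to the corresponding morphism $R\to N(j)$, followed by the inclusion $N(j)\to T_j$. This respects composition by Lemma~\ref{lem:gluing}.

Write $\Hom^*$ for the cohomology of the morphism complexes of $\perf(B_Q)$. The left column of Lemma~\ref{lem:gluing} gives
\[
\Hom^*(R,T_j)=\cR(R,N(j)),\qquad \Hom^*(T_j,R)=0.
\]
In particular $\Hom^*(T_j,N(l))=0$, and we also have $\Hom^*(N(j),\{s,l\})=0$. The triangles defining $T_l$ and $T_j$ now give
\[
\Hom^*(T_j,T_l)\cong\Hom^*(T_j,\{s,l\}[1])\cong\Hom^*(\{s,j\}[1],\{s,l\}[1])=\cP(j,l),
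\]
and this isomorphism takes $T(\delta)$ to $\delta$. Comparison with the right column shows that our functor is cohomologically full and faithful. Its image generates $\perf(B_Q)$, since $\{s,j\}[1]$ is the cone of $N(j)\to T_j$. It therefore extends to a quasi-equivalence on twisted complexes.
\end{proof}

\subsection{Change of orientation}
\begin{theorem}\label{thm:algebra}
For any two orientations $Q_1,Q_2$ of $A_m$, there is a quasi-equivalence $\perf(B_{Q_1})\simeq\perf(B_{Q_2})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reflection}, it suffices to reverse any one arrow by reflections at sources. By symmetry, let the arrow be $k\to k+1$. Reflect once at each of $1,\dots,k$, in an order in which the tail of every arrow among these vertices precedes its head. Each vertex is a source when its turn comes. The arrows among $1,\dots,k$ are reversed twice, the arrow $k\to k+1$ once, and the others not at all.
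\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:geometry} gives $\F(f_n)\simeq\perf(\Gamma_n)$. Theorem~\ref{thm:algebra}, applied to the linear and alternating orientations, gives $\perf(\Gamma_n)\simeq\perf(\tg_n)$. The equivalence of $\perf(\Gamma_n)$ with $\W(\Sym^2(\D),\Lambda_n^{(2)})$ is \cite[Theorem~1]{DJL} for the second symmetric power and $n$ stops.
\end{proof}

\end{document}
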